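\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bld}[1]{\mathbf{#1}}
\newcommand{\sset}{\mathrm{sSet}}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\srep}{srep}

\title{An elementary comparison of integral polynomial forms and cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Richter and Sagave assign to a simplicial set $X$ a commutative
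  $\cI$-dga $A^{\cI}(X)$ of polynomial forms over any commutative
  ring, and they prove that its homotopy colimit is naturally
  quasi-isomorphic to the $E_\infty$ dga of cochains on $X$. We give a
  short proof of their theorem. It rests on two elementary vanishing
  lemmas, and it uses neither model structures on diagram categories
  nor Mandell's uniqueness theorem for cochain theories. For the
  Berger--Fresse structure on cochains, we also show that the
  comparison is realized by a single explicit map.
\end{abstract}

\maketitle

\section{Introduction}
Sullivan's polynomial forms $A_{\mathrm{PL}}(X)$ replace the rational
cochains on a simplicial set $X$ by a commutative differential graded
algebra. Over a general commutative ring $k$, Steenrod operations
obstruct such a replacement, and the cochains $C(X;k)$ are only an
$E_\infty$ dga.

Strict commutativity can be recovered by passing to diagrams of chain
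complexes over the category $\cI$ of finite sets and injections.
Richter and Sagave~\cite{RS} construct a commutative monoid
$A^{\cI}(X)$ in such diagrams that plays the role of
$A_{\mathrm{PL}}(X)$. The Barratt--Eccles operad $\cE$ acts on its
homotopy colimit $A^{\cI}(X)_{h\cI}$, and their main
result~\cite[Theorem~1.1]{RS} identifies this $E_\infty$ dga with
$C(X;k)$ up to natural quasi-isomorphism. The aim of this note is to
give an elementary proof of that result, in the following form.

\begin{theorem}\label{thm:main}
  Let $k$ be a commutative ring and let $\cO$ be an $E_\infty$ operad
  acting naturally on $C(-;k)$. For every simplicial set $X$ there are
  natural quasi-isomorphisms
  \[ A^{\cI}(X)_{h\cI} \xrightarrow{\ i\ } B(X)
     \xleftarrow{\ j\ } C(X;k) \]
  of algebras over the $E_\infty$ operad $\cE\otimes\cO$, which acts
  on the outer terms through its projections to $\cE$ and $\cO$.

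  If $\cO$ is cofibrant and acts on $A^{\cI}(X)_{h\cI}$ through a
  given map of $E_\infty$ operads $\phi\colon\cO\to\cE$, then $B(X)$
  has a natural $\cO$-algebra structure for which $i$ and $j$ are maps
  of $\cO$-algebras.
\end{theorem}

The second part gives the precise formulation
in~\cite[Theorem~6.2]{RS}. There are no finiteness assumptions on $X$
or on $k$.

The proof in~\cite[\S\S 4--6]{RS} sets up truncated, level and
localized model structures, analyzes $A^{\cI}(X)$ by cell induction,
and verifies the axioms of a cochain theory. The multiplicative
comparison is then supplied by Mandell's uniqueness
theorem~\cite[Main Theorem]{Mandell}. None of these steps occurs here.
From~\cite{RS} we take only the constructions that enter the statement,
and we recall them below. Beyond these, we use the two textbook facts
about simplicial modules stated in Section~\ref{subsec:conventions}.
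We do not discuss the Quillen adjunction of~\cite{RS}, whose statement
requires a model structure.

Berger and Fresse~\cite[Theorem~2.1.1]{BF} define a natural action of
$\cE$ itself on normalized cochains. In this case the middle term can
be removed.

\begin{theorem}\label{thm:direct}
  For every natural action of $\cE$ on $C(-;k)$ there is a natural
  quasi-isomorphism of $\cE$-algebras
  $\Phi\colon A^{\cI}(X)_{h\cI}\to C(X;k)$.
\end{theorem}

This is a complement and is not used to prove Theorem~\ref{thm:main}.

\subsection{Outline of the proof}
Let $V_p$ be the complex of affine functions and constant $1$-forms on
the $p$-simplex, and let $C_p=C(\Delta^p;k)$. The value of
$A^{\cI}(X)$ on a set with $m$ elements is the left hand term in
\[ \sset(X,V_\bullet^{\otimes m}) \longrightarrow
   \sset(X,V_\bullet^{\otimes m}\otimes C_\bullet) \longleftarrow
   \sset(X,C_\bullet)=C(X;k). \]
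A dimension shifting argument shows that the cones of both maps have no
homology in degrees $\geq -m$. It takes place in the coefficients and
therefore treats all $X$ at once. Next, a cycle in a homotopy colimit
over $\cI$ can be moved to arbitrarily large sets by an explicit
homotopy. So both cones have acyclic homotopy colimit.

We let $B(X)$ be the homotopy colimit of the middle terms. It consists
of the finitely supported maps from $X$ to the tensor product of a
simplicial $\cE$-algebra and a simplicial $\cO$-algebra. Hence
$\cE\otimes\cO$ acts on it pointwise, and the additive comparison is
already multiplicative.

\subsection{Relation to earlier work}
Comparing forms and cochains through their tensor product is classical
for $A_{\mathrm{PL}}$, see~\cite[\S 10]{FHT}. Versions that keep track
of an operad action appear in~\cite{CC} and~\cite[\S 2.2.2]{FC}. The
middle diagram above is, up to normalization of the cochains, the one
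used in~\cite[\S 5]{RS} for the additive comparison. The description of
$A^{\cI}$ by tensor powers occurs in the proof
of~\cite[Lemma~3.7]{RS}.

The dimension shifting in Lemma~\ref{lem:cartan} is Cartan's
method~\cite{Cartan}. Lemma~\ref{lem:hocolim} is a chain level relative
of B\"okstedt's approximation lemma (see~\cite{MS}) and
of~\cite[Proposition~2.2.9]{Shipley}. Lemma~\ref{lem:evaluation} is
modeled on the relation between homotopy infinite symmetric products
and the Barratt--Eccles construction~\cite{BE} studied by
Schlichtkrull~\cite{Sch07}. What we add is that the two vanishing
lemmas and the finite support description of $B(X)$ suffice for the
whole of Theorem~\ref{thm:main}, and that they lead to the map $\Phi$.
A different, sheaf theoretic commutative $\cI$-dga of cochains is due
to Petersen~\cite{Petersen}.

\subsection{Notations and conventions}\label{subsec:conventions}
Chain complexes are unbounded complexes of $k$-modules with
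differential of degree $-1$, and the Koszul sign rule is in force. Thus
$C(X)=C(X;k)$ lies in degrees $\leq 0$. Our arguments apply to both
normalized and unnormalized cochains.

Let $\cC$ be the operad with $\cC(n)=k$ for all $n\geq 0$. An
$E_\infty$ operad is an operad $\cO$ with a quasi-isomorphism
$\varepsilon\colon\cO\to\cC$ such that $\cO(n)$ is a non-negatively
graded complex of projective $k[\Sigma_n]$-modules. Maps of $E_\infty$
operads respect $\varepsilon$. An operad is \emph{cofibrant} if maps
out of it lift along aritywise surjective quasi-isomorphisms of
operads. Tensor products of operads are formed aritywise.

A \emph{natural action} of $\cO$ on cochains is a lift of $C(-)$ to
$\cO$-algebras for which the inclusion of the constants $k\to C(X)$ is
an algebra map, where $\cO$ acts on $k$ through $\varepsilon$. For
normalized cochains this condition only says that $\varepsilon$ is the
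action on $C(\Delta^0)=k$. Examples are the action of~\cite{BF} and the
actions through the Eilenberg--Zilber operad~\cite{HS},
\cite[\S 5]{Mandell} that are used in~\cite{RS}.

We call a simplicial $k$-module \emph{contractible} if all its homotopy
groups vanish. We use the following standard facts.
\begin{enumerate}
\item[(A)] The projection from the unnormalized to the normalized chain
  complex of a simplicial module is a natural chain homotopy
  equivalence. The shuffle map makes both functors lax symmetric
  monoidal, compatibly with the
  projection~\cite[VIII.6, VIII.8]{MacLane}.
\item[(B)] A surjection of simplicial modules with contractible kernel
  is an acyclic Kan fibration. So it is a weak equivalence and has a
  section as a map of simplicial sets~\cite[I.11, III.2]{GJ}.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:hocolim} treats homotopy colimits over $\cI$, and
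Section~\ref{sec:forms} treats the functor $A^{\cI}$. Each contains one
of the two vanishing lemmas. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:comparison} and Theorem~\ref{thm:direct} in
Section~\ref{sec:direct}.

\section{Homotopy colimits over \texorpdfstring{$\cI$}{I}}
\label{sec:hocolim}
The objects of $\cI$ are the sets $\bld m=\{1,\dots,m\}$ with
$m\geq0$, its morphisms are the injections, and concatenation $\sqcup$
makes it symmetric monoidal. An \emph{$\cI$-chain complex} is a functor
from $\cI$ to chain complexes, and a \emph{commutative $\cI$-dga} is a
lax symmetric monoidal such functor.

\subsection{The Bousfield--Kan complex}
For a simplicial chain complex $Y$, we write $NY$ for the direct sum
total complex of its normalization. The simplicial replacement
$\srep(P)$ of an $\cI$-chain complex $P$ has in simplicial degree $s$
one summand $P(\bld m_s)$ for each $s$-simplex
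\[ \alpha=(\bld m_0\xleftarrow{\alpha_1}\bld m_1\leftarrow\dots
   \xleftarrow{\alpha_s}\bld m_s) \]
of the nerve of $\cI$, and we set $P_{h\cI}=N\srep(P)$. Explicitly, the
elements of $P_{h\cI}$ are finite sums of symbols $[\alpha;x]$ of
degree $s+|x|$ with $x\in P(\bld m_s)$. Such a symbol is linear in $x$
and is zero if $\alpha$ is degenerate. The differential is
\[ d[\alpha;x]=\sum_{t=0}^{s-1}(-1)^t[d_t\alpha;x]
   +(-1)^s[d_s\alpha;(\alpha_s)_*x]+(-1)^s[\alpha;dx], \]
where only the last term is present if $s=0$.

The functor $(-)_{h\cI}$ preserves colimits, and
$[\alpha;x\otimes y]\mapsto[\alpha;x]\otimes y$ is an isomorphism
\begin{equation}\label{eq:tensor}
  (P\otimes K)_{h\cI}\cong P_{h\cI}\otimes K
\end{equation}
for every chain complex $K$. In particular, $(-)_{h\cI}$ commutes with
mapping cones. The complex $(\const k)_{h\cI}$ consists of the
normalized chains on the nerve of $\cI$. Since $\bld 0$ is initial, it
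follows that
\begin{equation}\label{eq:const}
  K\to(\const K)_{h\cI},\qquad y\mapsto[\bld 0;y]
\end{equation}
is a chain homotopy equivalence.

\begin{lemma}\label{lem:hocolim}
  Let $P$ be an $\cI$-chain complex such that for each $q$, the group
  $H_q(P(\bld m))$ vanishes for all sufficiently large $m$. Then
  $P_{h\cI}$ is acyclic.
\end{lemma}
\begin{proof}
  For $r\geq 0$, the natural inclusion
  $\iota\colon\bld m\to\bld m\sqcup\bld r$ gives a chain map
  $S_r[\alpha;x]=[\alpha\sqcup\bld r;\iota_*x]$. The prism operator
  \[ h[\alpha;x]=\sum_{t=0}^s(-1)^t
     [\bld m_0\sqcup\bld r\leftarrow\dots\leftarrow
      \bld m_t\sqcup\bld r\xleftarrow{\iota}\bld m_t\leftarrow\dots
      \leftarrow\bld m_s;\,x] \]
  satisfies $dh+hd=\id-S_r$. Indeed, the terms involving $dx$ cancel
  because $h$ raises $s$ by one. The others cancel in pairs, except for
  the zeroth face of the term $t=0$ and the last face of the term
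  $t=s$. So every cycle $z$ is homologous to $S_rz$.

  Let $F_s\subseteq P_{h\cI}$ be the subcomplex spanned by the symbols
  whose simplex has dimension at most $s$. Every cycle $z$ lies in some
  $F_s$. Write $z\equiv\sum_\alpha[\alpha;x_\alpha]$ modulo $F_{s-1}$,
  with distinct non-degenerate $s$-simplices $\alpha$. The $x_\alpha$
  are cycles of degree $|z|-s$. For large $r$, the hypothesis provides
  elements $y_\alpha$ with $\iota_*x_\alpha=dy_\alpha$. Then
  \[ S_rz-(-1)^s\,d\sum\nolimits_\alpha[\alpha\sqcup\bld r;y_\alpha] \]
  is a cycle in $F_{s-1}$ that is homologous to $z$. As $F_{-1}=0$,
  induction on $s$ shows that $z$ is a boundary.
\end{proof}

\subsection{The Barratt--Eccles action}\label{subsec:action}
We recall the $E_\infty$ structure to which Theorem~\ref{thm:main}
refers (see~\cite[\S 2]{RS}, and~\cite[Proposition~6.5]{Sch09} for
spaces). Let $\cW(n)$ be the simplicial set whose $s$-simplices are the
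tuples $u=(u_0,\dots,u_s)$ of total orders on $\bld n$. Lexicographic
composition of orders makes $\cW$ an operad, and $\cE=N(k\{\cW\})$.
Since $\cW(n)$ is contractible, there is a splitting of complexes
\begin{equation}\label{eq:split}
  \cE(n)=k\oplus\overline{\cE}(n)
\end{equation}
in which $\overline{\cE}(n)=\ker\varepsilon$ is chain contractible. In
particular, $\cE\otimes\cO$ is an $E_\infty$ operad whenever $\cO$ is.

For a commutative $\cI$-dga $E$, the operad $k\{\cW\}$ acts on
$\srep(E)$ in simplicial degree $s$ by
\begin{equation}\label{eq:action}
  u([\alpha^1;x_1],\dots,[\alpha^n;x_n])=[\gamma;\pi_*(x_1\cdots x_n)].
\end{equation}
Here the $t$-th object of $\gamma$ is the concatenation of the $t$-th
objects of $\alpha^1,\dots,\alpha^n$ in the order $u_t$. The arrows of
$\gamma$ are given on the blocks by those of the $\alpha^\ell$, and
$\pi$ moves the blocks of the last object from their standard order to
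the order $u_s$. By commutativity, $\pi_*(x_1\cdots x_n)$ is the
product in the order $u_s$ with its Koszul sign. Applying $N$ and the
shuffle map gives the natural $\cE$-algebra structure on $E_{h\cI}$.

If all inputs in~\eqref{eq:action} are degeneracies of
$1=[\bld 0;1]$, then $\gamma$ is constant at $\bld 0$, and so it is
degenerate for $s>0$. Therefore the unit $k\to E_{h\cI}$ is a map of
$\cE$-algebras.

\begin{remark}
  In~\cite{RS}, both $\cE$ and $E_{h\cI}$ are defined with unnormalized
  chains, and the normalized version is offered as an alternative.
  By~(A), the projection from the unnormalized to the normalized
  homotopy colimit is a natural quasi-isomorphism of algebras over the
  unnormalized Barratt--Eccles operad. Precomposing $i$ and $\Phi$ with
  it yields both of our theorems in the unnormalized convention.
\end{remark}

\section{Polynomial forms as tensor powers}\label{sec:forms}

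\subsection{Extending simplicial chain complexes}
For a simplicial chain complex $K_\bullet$, we write $K_{\bullet,q}$
for the simplicial module in chain degree $q$. We let
$\sset(X,K_\bullet)$ be the chain complex with
$\sset(X,K_{\bullet,q})$ in degree $q$. This construction commutes with
mapping cones, and it turns a simplicial algebra over an operad into an
algebra with pointwise operations.

For $C_\bullet=C(\Delta^\bullet)$, restriction to simplices is an
isomorphism $C(X)\cong\sset(X,C_\bullet)$ because $C(-)$ takes colimits
to limits. It respects every natural operad action on cochains.

\begin{lemma}\label{lem:cartan}
  Let $K_\bullet$ be a simplicial chain complex such that each $K_p$ is
  acyclic and $K_{\bullet,q}=0$ for large $q$. If $K_{\bullet,q}$ is
  contractible for all $q\geq r+2$, then $H_q(\sset(X,K_\bullet))=0$
  for all $q\geq r$ and all simplicial sets $X$.
\end{lemma}
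\begin{proof}
  The simplicial modules $Z_q$ of $q$-cycles fit into short exact
  sequences
  \[ 0\to Z_{q+1}\to K_{\bullet,q+1}\xrightarrow{d}Z_q\to0. \]
  By~(B) and descending induction, $Z_q$ is contractible for
  $q\geq r+1$. Again by~(B), the map $d\colon K_{\bullet,q+1}\to Z_q$
  has a simplicial section for $q\geq r$. A $q$-cycle of
  $\sset(X,K_\bullet)$ is a map $X\to Z_q$, and composing it with the
  section exhibits it as a boundary.
\end{proof}

\subsection{The functor \texorpdfstring{$A^{\cI}$}{A-I}}
Let $L$ be the free commutative $\cI$-dga on one element of
$L(\bld 1)_0$, with no condition on its differential. Richter and
Sagave~\cite[\S 3]{RS} define $A^{\cI}_\bullet$ as the two sided bar
construction on $L$ for the augmentations that send the generator to
$0$ and to $1$. In other words, $A^{\cI}_p$ is free on elements
$r_1,\dots,r_p\in A^{\cI}_p(\bld 1)_0$. With the convention that
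$r_0=0$ and $r_{p+1}=1$ in simplicial degree $p$, the structure maps
are
\begin{equation}\label{eq:bar}
  d_t(r_\ell)=\begin{cases} r_\ell&\text{if }\ell\leq t,\\
                            r_{\ell-1}&\text{if }\ell>t,\end{cases}
  \qquad
  s_t(r_\ell)=\begin{cases} r_\ell&\text{if }\ell\leq t,\\
                            r_{\ell+1}&\text{if }\ell>t.\end{cases}
\end{equation}
They then set $A^{\cI}(X)(\bld m)=\sset(X,A^{\cI}_\bullet(\bld m))$,
with the pointwise multiplication.

\begin{construction}
  Let $K$ be a chain complex with a chosen $0$-cycle $1$. We define a
  commutative $\cI$-dga $T(K)$ by $T(K)(\bld m)=K^{\otimes m}$. An
  injection $\beta$ moves the $\ell$-th factor to position
  $\beta(\ell)$ and fills the remaining positions with $1$. The product
  is concatenation of tensors.

  Let $R_\bullet$ be the simplicial ring in which $R_p$ consists of the
  functions $\{0,\dots,p\}\to k$. We let $V_\bullet$ be the simplicial
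  chain complex given by the projection
  \[ V_p=(R_p\to R_p/k\cdot1) \]
  in chain degrees $0$ and $-1$, with the constant function $1$ as
  chosen cycle.
\end{construction}

\begin{lemma}\label{lem:tensor}
  The units $k\to V_p$ are chain homotopy equivalences, and
  $A^{\cI}_\bullet\cong T(V_\bullet)$ as simplicial commutative
  $\cI$-dgas.
\end{lemma}
\begin{proof}
  Let $r_\ell\in R_p$ be the characteristic function of
  $\{0,\dots,\ell-1\}$. These functions satisfy $r_0=0$, $r_{p+1}=1$
  and~\eqref{eq:bar}. The elements $1,r_1,\dots,r_p,dr_1,\dots,dr_p$
  form a basis of $V_p$, which proves the first claim.

  If $E$ is a commutative $\cI$-dga, then a chain map
  $f\colon V_p\to E(\bld 1)$ with $f(1)=1$ extends uniquely to a map
  $T(V_p)\to E$, namely by
  $v_1\otimes\dots\otimes v_m\mapsto f(v_1)\cdots f(v_m)$. This formula
  respects permutations since $E$ is commutative. It respects the
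  inclusions $\bld m\to\bld m\sqcup\bld 1$ since they act by
  multiplication with $1\in E(\bld 1)$. Such an $f$ amounts to an
  arbitrary choice of $f(r_1),\dots,f(r_p)\in E(\bld 1)_0$. So $T(V_p)$
  is free on $r_1,\dots,r_p$.
\end{proof}

All the contractibility statements that we need come from one homotopy.

\begin{lemma}\label{lem:contractible}
  Let $m\geq0$. The simplicial module
  $(V_\bullet^{\otimes m}\otimes C_\bullet)_q$ is contractible for all
  $q$, and $(V_\bullet^{\otimes m})_q$ is contractible for $q>-m$.
\end{lemma}
\begin{proof}
  A $p$-simplex $\tau$ of $\Delta^1$ is a function
  $\{0,\dots,p\}\to\{0,1\}$ and so defines an element of $R_p$. For a
  simplicial $R_\bullet$-module $M$, the map
  \[ \Delta^1\times M\to M,\qquad(\tau,x)\mapsto\tau x \]
  is a homotopy from $0$ to the identity. It therefore suffices to find
  $R_\bullet$-module structures. In the first case we let $R_\bullet$
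  act on the cochain factor by $(fc)(\sigma)=f(\sigma(0))c(\sigma)$. In
  the second case, every summand
  $V_{\bullet,q_1}\otimes\dots\otimes V_{\bullet,q_m}$ of total degree
  $q>-m$ has a factor $V_{\bullet,0}=R_\bullet$, and we let $R_\bullet$
  act on the first such factor.
\end{proof}

\section{Comparison with ordinary cochains}\label{sec:comparison}
We identify $A^{\cI}_\bullet$ with $T(V_\bullet)$ and define an
$\cI$-chain complex $B^{\cI}(X)$ by
\[ B^{\cI}(X)(\bld m)=\sset(X,V_\bullet^{\otimes m}\otimes C_\bullet). \]
The units give maps
\begin{equation}\label{eq:coefficients}
  V_\bullet^{\otimes m}\longrightarrow
  V_\bullet^{\otimes m}\otimes C_\bullet\longleftarrow C_\bullet
\end{equation}
that are natural in $\bld m$, and hence maps of $\cI$-chain complexes
\begin{equation}\label{eq:diagrams}
  A^{\cI}(X)\longrightarrow B^{\cI}(X)\longleftarrow\const C(X).
\end{equation}
We write $A(X)=A^{\cI}(X)_{h\cI}$ and $B(X)=B^{\cI}(X)_{h\cI}$.
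Applying $(-)_{h\cI}$ to~\eqref{eq:diagrams} and precomposing the right
hand map with~\eqref{eq:const} defines the natural maps
$i\colon A(X)\to B(X)$ and $j\colon C(X)\to B(X)$.

\begin{proposition}\label{prop:additive}
  The maps $i$ and $j$ are quasi-isomorphisms.
\end{proposition}
\begin{proof}
  Let $K_\bullet$ be the mapping cone of either map
  in~\eqref{eq:coefficients}. Each $K_p$ is acyclic because $k\to V_p$
  and $k\to C_p$ are chain homotopy equivalences. The simplicial module
  $K_{\bullet,q}$ is the sum of the degree $q$ part of the target and
  the degree $q-1$ part of the source. So it vanishes for $q>1$, and it
  is contractible for $q\geq 2-m$ by Lemma~\ref{lem:contractible}
  (whose case $m=0$ covers $C_\bullet$).

  By Lemma~\ref{lem:cartan}, the mapping cone $P$ of either map
  in~\eqref{eq:diagrams} satisfies $H_q(P(\bld m))=0$ for $q\geq-m$. By
  Lemma~\ref{lem:hocolim}, $P_{h\cI}$ is acyclic. Thus both maps induce
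  quasi-isomorphisms on homotopy colimits. Since~\eqref{eq:const} is a
  quasi-isomorphism as well, the claim follows.
\end{proof}

\begin{proposition}\label{prop:multiplicative}
  If $\cO$ acts naturally on cochains, then $B(X)$ has a natural
  $\cE\otimes\cO$-algebra structure for which $i$ and $j$ are algebra
  maps.
\end{proposition}
\begin{proof}
  Consider the simplicial $\cE$-algebra
  $A_\bullet=T(V_\bullet)_{h\cI}$ and the simplicial $\cO$-algebra
  $C_\bullet$. The operad $\cE\otimes\cO$ acts factorwise on
  $A_\bullet\otimes C_\bullet$. The units $k\to A_\bullet$ and
  $k\to C_\bullet$ are algebra maps, by Section~\ref{subsec:action} and
  by assumption. So they induce maps of $\cE\otimes\cO$-algebras
  \begin{equation}\label{eq:ambient}
    \sset(X,A_\bullet)\longrightarrow
    \sset(X,A_\bullet\otimes C_\bullet)\longleftarrow
    \sset(X,C_\bullet)=C(X).
  \end{equation}
  We show that $A(X)$ and $B(X)$ are subalgebras of the first two
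  terms.

  By~\eqref{eq:tensor}, we have
  $A_\bullet\otimes C_\bullet=\bigoplus_\alpha M_\alpha$ as a
  simplicial graded module. Here
  $\alpha=(\bld m_0\leftarrow\dots\leftarrow\bld m_s)$ runs through the
  non-degenerate simplices of the nerve of $\cI$, and $M_\alpha$ is
  $V_\bullet^{\otimes m_s}\otimes C_\bullet$ with degrees raised by
  $s$. By definition, $B(X)=\bigoplus_\alpha\sset(X,M_\alpha)$. Hence
  the chain map
  \[ B(X)\to\sset(X,A_\bullet\otimes C_\bullet),\qquad
     [\alpha;f]\mapsto\bigl(\sigma\mapsto[\alpha;f(\sigma)]\bigr) \]
  identifies $B(X)$ with the subcomplex of those maps that take values
  in a finite sum of the $M_\alpha$.

  Let $u$ be a simplex of $\cW(n)$ and let $o\in\cO(n)$.
  By~\eqref{eq:action}, the operation $u\otimes o$ sends
  $M_{\alpha^1}\otimes\dots\otimes M_{\alpha^n}$ into a finite sum of
  summands $M_\gamma$: there is at most one $\gamma$ for each term in
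  the shuffle product of $u,\alpha^1,\dots,\alpha^n$, and these
  $\gamma$ depend on nothing else. Therefore $B(X)$ is a subalgebra.

  In the same way, $A(X)$ embeds in $\sset(X,A_\bullet)$. This is a map
  of $\cE$-algebras, since its component at $\sigma\in X_p$ is induced
  by the map of commutative $\cI$-dgas $A^{\cI}(X)\to A^{\cI}_p$ that
  evaluates at $\sigma$. The maps~\eqref{eq:ambient} restrict to $i$
  and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The two propositions prove the first part. For the second, consider
  the operad map $\cE\otimes\cO\to\cE\times_{\cC}\cO$ given by the two
  projections. Under the splitting~\eqref{eq:split}, it is given in
  arity $n$ by
  \[ \id\oplus(\id\otimes\varepsilon)\colon
     \cO(n)\oplus\bigl(\overline{\cE}(n)\otimes\cO(n)\bigr)\to
     \cO(n)\oplus\overline{\cE}(n). \]
  This map is surjective, and it is a quasi-isomorphism because
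  $\overline{\cE}(n)$ is chain contractible. If $\cO$ is cofibrant,
  then $(\phi,\id)\colon\cO\to\cE\times_{\cC}\cO$ lifts to an operad
  map $\cO\to\cE\otimes\cO$. Restriction along the lift makes $i$ and
  $j$ maps of $\cO$-algebras, with the prescribed structures on $A(X)$
  and $C(X)$.
\end{proof}

\section{A direct comparison map}\label{sec:direct}
A simplex $\alpha=(\bld m_0\leftarrow\dots\leftarrow\bld m_s)$ of the
nerve of $\cI$ determines an $s$-simplex $w(\alpha)$ of $\cW(m_s)$. Its
$t$-th entry is the pullback of the standard order along the injection
$\bld m_s\to\bld m_t$. This allows us to read $\alpha$ as an operation.

\begin{lemma}\label{lem:evaluation}
  Let $Y$ be an $\cE$-algebra, with its unit as chosen cycle. Then
  \[ \mu\colon T(Y)_{h\cI}\to Y,\qquad
     [\alpha;y_1\otimes\dots\otimes y_{m_s}]\mapsto
     w(\alpha)(y_1,\dots,y_{m_s}) \]
  is a natural map of $\cE$-algebras.
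\end{lemma}
\begin{proof}
  Let $F=\bigoplus_m k\{\cW(m)\}\otimes_{\Sigma_m}Y^{\otimes m}$ be the
  free $k\{\cW\}$-algebra on the constant simplicial chain complex $Y$.
  Let $\Gamma$ be its quotient by the relations
  \begin{equation}\label{eq:relation}
    \beta^*w\otimes y=w\otimes\beta_*y
    \qquad(\beta\in\cI(\bld m,\bld n),\ w\in\cW(n),\
    y\in Y^{\otimes m}),
  \end{equation}
  where $\beta^*$ pulls back orders. Since
  \[ u\circ(\beta_1^*w_1,\dots,\beta_n^*w_n)
     =(\beta_1\sqcup\dots\sqcup\beta_n)^*(u\circ(w_1,\dots,w_n)), \]
  the action of $k\{\cW\}$ descends to $\Gamma$. Now $NF$ is the free
  $\cE$-algebra on $Y$, and $\beta^*$ is obtained by permuting inputs
  and composing with the operation of arity zero. So the evaluation
  $NF\to Y$ factors through a map of $\cE$-algebras $N\Gamma\to Y$.

  It remains to see that $[\alpha;y]\mapsto w(\alpha)\otimes y$ is a
  map of simplicial $k\{\cW\}$-algebras $\srep(T(Y))\to\Gamma$.
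  Compatibility with degeneracies and with all faces but the last is
  immediate. For the last face it follows from~\eqref{eq:relation} and
  $\alpha_s^*w(d_s\alpha)=d_sw(\alpha)$. For the
  action~\eqref{eq:action} it follows from~\eqref{eq:relation} and
  \[ \pi^*w(\gamma)=u\circ(w(\alpha^1),\dots,w(\alpha^n)). \]
  This holds because on both sides the $t$-th order arranges the blocks
  according to $u_t$ and orders the $\ell$-th block by
  $w(\alpha^\ell)_t$.
\end{proof}

We conclude with a retraction argument, as is done for integration of
forms in~\cite[\S 10]{FHT}.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
  Constant functions are cocycles, so the identification of $R_p$ with
  the $0$-cochains on $\Delta^p$ extends uniquely to a map of
  simplicial chain complexes $V_\bullet\to C_\bullet$. It preserves
  $1$. By Lemma~\ref{lem:evaluation} we obtain a map of simplicial
  $\cE$-algebras
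  \[ \Phi_\bullet\colon A_\bullet=T(V_\bullet)_{h\cI}\to
     T(C_\bullet)_{h\cI}\xrightarrow{\mu}C_\bullet. \]
  It induces a natural map of $\cE$-algebras
  $\Phi\colon A(X)\subseteq\sset(X,A_\bullet)\to C(X)$.

  The standard order on $\bld 2$ defines a product on $C_\bullet$ with
  unit $1$. The chain map $a\otimes c\mapsto\Phi_\bullet(a)\cdot c$
  induces a chain map
  \[ \rho\colon B(X)\subseteq\sset(X,A_\bullet\otimes C_\bullet)
     \to C(X) \]
  with $\rho j=\id$ and $\rho i=\Phi$. By
  Proposition~\ref{prop:additive}, first $\rho$ and then $\Phi$ is a
  quasi-isomorphism.
\end{proof}

\end{document}
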